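\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rev}{\widetilde}
\newcommand{\empt}{\varepsilon}
\newcommand{\Alph}{\mathrm{Alph}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}
\title{RICHNESS WITHOUT SQUARES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
Over a fixed alphabet, only finitely many words are both square-free and rich in
palindromes. In 2013, E.~Pelantov\'a and \v{S}.~Starosta asked for the length $r(n)$ of
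the longest one on $n$ letters. In 2017, J.~Vesti proved exponential lower and upper
bounds, with bases $2.008$ and $2.237$, and conjectured an exact formula.

We disprove this conjecture: the formula is too small for every $n\ge 13$, and it is not
even asymptotically correct. We also prove that $r(n)<(9/2)^{n/2}$ and that $r(n)^{1/n}$
converges to a limit between $2.079$ and $2.122$. The tool behind these results is the
characterization of rich words by {\em complete returns}, which in the absence of squares
gives a recursive description of what may follow the first occurrence of a letter. The upper
bound holds for the wider class of {\em weakly rich} square-free words. \medskip

\noindent {\bf Keywords:} palindrome; rich word; weakly rich word; square-free word; return
word.

\noindent MSC (2020): 68R15.
\end{abstract}
\hrule

\section{Introduction}

X.~Droubay, J.~Justin, and G.~Pirillo \cite{DJP} showed that, counting the empty word, a word
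$w$ has no more than $|w|+1$ different palindromic factors. The words attaining this bound
are called {\em full} \cite{BHNR} or {\em rich} \cite{GJWZ}. A.~Glen, J.~Justin, S.~Widmer,
and L.Q.~Zamboni \cite{GJWZ} replaced the counting condition by a structural one: richness
means that every complete return to a palindrome is a palindrome. Imposing this only on
returns to letters, they obtained the {\em weakly rich} words.

Such a condition forces repetitions. Whereas A.~Thue \cite{Thue} constructed an infinite
square-free word on three letters, E.~Pelantov\'a and \v{S}.~Starosta \cite{PS} proved that
every infinite rich word over a finite alphabet contains a square. Their theorem leads to two
extremal problems. The first, that of the smallest critical exponent of an infinite rich
word, has been studied in \cite{CMR, CMP, DMP}, among other papers. The second, left open in
\cite[Remark 6]{PS}, is to find the maximal length $r(n)$ of a rich square-free word on $n$
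letters.

To our knowledge, the best results on the second problem are those of J.~Vesti \cite{Vesti}.
The first seven values of $r(n)$ are $1$, $3$, $7$, $15$, $33$, $67$, $145$. Vesti
constructed rich square-free words $w_n$ on $n$ letters and deduced that $r(n)>2.008^n$ for
$n\geq 5$, remarking that the base can be raised to $2.0178$. He also proved the upper bound
$2.237^n$. Supported by the known values and by partial searches for $n=8,9$, he conjectured
that $r(n)$ is always equal to
\begin{equation}\label{E:conj}
 c(n):=\max\{|w_n|,\ 2|w_{n-1}|+1\}.
\end{equation}

Here we settle the conjecture in the negative and improve both bounds. In
Section~\ref{S:basic} we use complete returns to describe the possible continuations of a word
after a new letter, which we call its {\em branches} (Theorem~\ref{T:branch}). This refines
the analysis of ``special letters'' in \cite{Vesti}. A branch copies the mirror image of the
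word for a while and may then leave it; the number of letters that follow is its {\em gain}.

In Section~\ref{S:lower} we show that $r(n)>c(n)$ for all $n\ge13$ (Theorem~\ref{T:lower}).
The recursion that we use is Vesti's, with two changes. The first, made on nine letters,
creates a small gain without altering the length. The second, four letters later, converts
this gain into extra length. We also solve the recursion for $c(n)$, which turns out to grow
like $(2.0792\ldots)^n$.

In Section~\ref{S:upper} we prove that $r(n)<(9/2)^{n/2}$ (Theorem~\ref{T:upper}). The new
ingredient is to carry through the induction a joint bound for a word and two branches, one at
each end. Thus the growth rate of $r(n)$ lies between $2.079$ and $2.122$
(Corollary~\ref{C:limit}). We do not determine its exact value.

\subsection{Notation and terminology}

All words are finite. We write $\empt$ for the empty word, $\Alph(w)$ for the set of letters
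of $w$, and $\rev w$ for its reversal. If $s$ is a suffix of $w$, then $ws^{-1}$ is $w$ with
that suffix removed. A word is {\em square-free} if it has no factor $vv$ with $v\neq\empt$. A
factor is {\em unioccurrent} if it occurs exactly once. A {\em complete return} to $v$ is a
factor that begins and ends with $v$ and has exactly two occurrences of $v$. A palindrome $q$
is {\em central} in each palindrome $\rev v q v$, and the palindrome $\rev v c v$, where $c$ is
a letter, has {\em centre} $c$ and {\em radius} $|v|$. The {\em last new letter} of a
non-empty word is the one whose first occurrence lies farthest to the right.

Our formulas are simpler if lengths are increased by one, so we put
\[
 \ell(w)=|w|+1, \qquad m(v,w)=\ell(\mbox{the longest common prefix of $v$ and $w$}).
\]
Thus $\ell(vaw)=\ell(v)+\ell(w)$ for any letter $a$, and $w$ is rich when it has $\ell(w)$
palindromic factors.

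We use the following facts from \cite{DJP} and \cite[Section 2]{GJWZ}. Appending a letter to a
word creates at most one new palindrome, and a word is rich if and only if each of its
prefixes has a unioccurrent palindromic suffix. Factors and reversals of rich words are rich.
If $Y$ is rich and $a\notin\Alph(Y)$, then $Ya\rev Y$ is rich. Finally, in a rich word every
complete return to a palindrome is a palindrome \cite[Theorem 2.14]{GJWZ}.

\section{Definitions and basic properties}\label{S:basic}

\begin{defi}
A word is {\em admissible} if it is square-free and weakly rich, the latter meaning that all
of its complete returns to letters are palindromes.
\end{defi}

Rich square-free words are admissible, as are factors and reversals of admissible words. The
next observation is due to Vesti \cite{Vesti}.

\begin{lem}\label{L:centre}
A non-empty admissible palindrome has odd length, and its centre is unioccurrent in it.
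\end{lem}
\begin{proof}
Even length would give a square of a letter. If the centre $c$ occurred again, it would begin a
complete return $cvc$ with $v=\rev v$, and by symmetry $cvcvc$ would be a factor.
\end{proof}

\begin{rem}\label{R:square}
Let $P$ be a palindrome not containing the letter $\#$. In $\rev S\#P\#T$, the maximal factor
of period $\ell(P)$ around $\#P\#$ has length $\ell(P)+m(S,P)+m(T,P)-1$. So it contains a
square of that period if and only if $m(S,P)+m(T,P)>\ell(P)$.
\end{rem}

\begin{defi}\label{D:branch}
Let $Y$ be admissible and let $\#\notin\Alph(Y)$. A word $u$ is a {\em branch} of $Y$, with
{\em marker} $\#$, in each of the following cases.
\begin{itemize}
\item[i)] {\em (Plain branch.)} The word $u$ is admissible, and each of its letters occurs in
the longest common prefix of $u$ and $Y$.
\item[ii)] {\em (Folded branch.)} We have $u=Xc\rev X\#u^*$, where $Xc$ is a prefix of $Y$, the
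letter $c$ does not occur in $X$, the word $u^*$ is a branch of $X$ with marker $\#$, and
\begin{equation}\label{E:fold}
 m(u,Y)+m(u^*,X)\le 2\ell(X).
\end{equation}
\end{itemize}
The {\em rank} of $u$ is the number of different letters of $Y$ that it contains, and $u$ is
{\em total} if it contains them all. The {\em gain} of $u$ is $g(u)=\ell(u)-m(u,Y)$.
\end{defi}

\begin{rem}\label{R:branch}
Let $u$ be a branch of $Y$ of rank $j$, and write $u=vt$, where $v$ is the longest common
prefix of $u$ and $Y$. The following properties are immediate.
\begin{itemize}
\item[i)] Apart from the marker, the letters of $u$ are those of $v$, that is, the first $j$
letters to appear in $Y$. Hence $u$ is total as soon as it contains the last new letter of $Y$.
\item[ii)] The word $u$ is a branch, with the same gain, of every prefix of $Y$ that begins
with $v$. In particular, it is a branch of a word on $j$ letters.
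\item[iii)] We have $|t|=g(u)$ and $|\Alph(t)|\le j$. Indeed, in the folded case $t$ contains
$\#$ but not $c$.
\end{itemize}
\end{rem}

\begin{theo}\label{T:branch}
Suppose $\rev Y\#u$ is admissible, where $\#\notin\Alph(Y)$ and
$\Alph(u)\subseteq\Alph(Y)\cup\{\#\}$. Then $u$ is a branch of $Y$.
\end{theo}
\begin{proof}
We first show, for the letters $a\neq\#$ of $u$ in order of appearance, that $u$ and $Y$ agree
up to and including the first $a$. The last $a$ of $\rev Y$ and the first $a$ of $u$ delimit a
complete return, which is a palindrome. Its centre $c$ does not lie in $\rev Y$, since the
mirror image of the displayed $\#$ would then lie in $\rev Y$. Suppose that it lies in $u$. By
Lemma~\ref{L:centre}, $c\ne\#$ and the centre is the first $c$ of $u$. By induction, $c$
precedes $a$ in $Y$ as it does in $u$, so $c$ occurs twice in the palindrome, which is
impossible. Hence the centre is the displayed $\#$, and the claim follows.

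If $\#$ does not occur in $u$, then $u$ is a plain branch. Otherwise $u=P\#u^*$, where $\#P\#$
is a complete return to $\#$. By Lemma~\ref{L:centre}, $P=Xc\rev X$ with $c\notin\Alph(X)$. By
the claim, $Xc$ is a prefix of $Y$ and $\Alph(u^*)\subseteq\Alph(P)\cup\{\#\}$. Induction on
$|u|$, applied to $P\#u^*$, shows that $u^*$ is a branch of $P$. Remark~\ref{R:square} gives
$m(u,Y)+m(u^*,P)\le 2\ell(X)$. As $m(u,Y)>\ell(X)$, we get $m(u^*,P)<\ell(X)$. So $u^*$ is a
branch of $X$ and \eqref{E:fold} holds.
\end{proof}

In particular, a non-empty admissible word has a {\em canonical form} $Y=Way$, where $a$ is the
first occurrence of its last new letter and $y$ is a branch of $\rev W$ with marker $a$.

\begin{defi}
A {\em pair} $(u,z)$ on an admissible word $Y$ consists of a branch $u$ of $Y$ and a branch $z$
of $\rev Y$ such that $m(u,Y)+m(z,\rev Y)\le\ell(Y)$.
\end{defi}

\begin{lem}\label{L:descent}
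Let $Y=Way$ be in canonical form, and let $u=Wa\rev W\#u^*$ be a total folded branch of $Y$.
Then $m(u,Y)=\ell(W)+m(y,\rev W)$, and $(u^*,y)$ is a pair on $W$.
\end{lem}
\begin{proof}
The equality holds because $\#$ does not occur in $y$. Substitute it in \eqref{E:fold}.
\end{proof}

We call $Y=Way$ a {\em zigzag} if $y$ is total and folded. In this case,
Lemma~\ref{L:descent} applied to $\rev W$ shows that
\begin{equation}\label{E:zigzag}
 Y=\rev{u'}\,A\,Y'\,B\,\rev{Y'}\,A\,Y'\,B\,z',
\end{equation}
where $Y'$ contains all letters of $Y$ except $A$ and $B$, and $(u',z')$ is a pair on $Y'$ with
markers $A$ and $B$. Here $W=\rev{u'}AY'$ and $a=B$, while $A$ is the last new letter of
$\rev Y$. This shape was identified in \cite{Vesti}.

\begin{lem}\label{L:gamma}
Let $\gamma$ and $\bar\gamma$ be the positions at which the last new letters of $Y$ and $\rev Y$
first occur in these words. If $Y$ is a zigzag, then $\ell(Y)=\gamma+\bar\gamma+\ell(Y')$. If
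not, then $y$ misses a letter of $Y$, and $\ell(Y)\le\gamma+\bar\gamma$.
\end{lem}
\begin{proof}
The first assertion is read from \eqref{E:zigzag}. In the second case, $y$ misses either $a$
or a letter of $W$. So $\bar\gamma\ge\ell(y)$, whereas $\gamma=\ell(W)$.
\end{proof}

\section{Long rich square-free words}\label{S:lower}

This section is devoted to the following result, in which $c(n)$ is given by \eqref{E:conj}.

\begin{theo}\label{T:lower}
We have $r(13)\ge 11767$, whereas $c(13)=11765$. Moreover, there is a constant $\delta>0$ such
that $r(n)\ge(1+\delta)\,c(n)$ for all $n\ge13$.
\end{theo}

\subsection{Building rich words}

\begin{prop}\label{P:product}
For all $i,j\ge1$, we have $r(i+j)+1\ge(r(i)+1)(r(j)+1)$.
\end{prop}
\begin{proof}
Let $Y=y_1\cdots y_p$ and $Z$ be rich square-free words over disjoint alphabets, and consider
$w=Zy_1\rev Zy_2Z\cdots$, with $p+1$ blocks equal to $Z$ and $\rev Z$ alternately. Then
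$\ell(w)=\ell(Y)\ell(Z)$. A square in $w$ would either lie in a block or give a square in $Y$
upon erasing the blocks. Each of the $p$ non-empty palindromes of $Y$ has odd length, so it
spans a palindrome of $w$, which extends on both sides by any number of letters from $0$ to
$|Z|$. Together with those of $Z$, this gives $(p+1)\ell(Z)$ different palindromes.
\end{proof}

Let $Y$ be rich and square-free, and let $\#\notin\Alph(Y)$. Suppose $u=vav'$, where $v$ is the
longest common prefix of $u$ and $Y$ and $a$ is a letter. A palindromic suffix $q$ of $va$ is
called a {\em key} of $u$ if $q$ does not contain $\#$, $q$ is not a factor of $Y$, and
$\rev Y\#u$ ends with $\rev{v'}qv'$. We say that a word $u$ is {\em safe} for $Y$ (with marker
$\#$) if $\rev Y\#u$ is square-free and $u$ either is a prefix of $Y$ or has a key.

\begin{lem}\label{L:safe}
If $u$ is safe for $Y$, then $\rev Y\#u$ is rich. Each of its palindromes is a factor of $Y$,
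or has centre $\#$ and radius less than $m(u,Y)$, or has the key as a central factor.
\end{lem}
\begin{proof}
The word $\rev Y\#v$ is a prefix of $\rev Y\#Y$. So it is rich, and its palindromes are of the
first two kinds. The key does not occur in it. Hence $a$ creates the palindrome $q$, and each
letter of $v'$ creates the next symmetric extension of $q$.
\end{proof}

\begin{lem}\label{L:glue}
Let $Y$ be rich and square-free, and let $A,B$ be two new letters. Suppose $u$ is safe for $Y$
with marker $A$, $z$ is safe for $\rev Y$ with marker $B$, and $m(u,Y)+m(z,\rev Y)\le\ell(Y)$.
If both have keys, suppose that neither key is central in the other. Then
$w=\rev uAYB\rev YAYBz$ is rich and square-free.
\end{lem}
\begin{proof}
Put $L=\ell(Y)$, $\alpha=m(u,Y)$, and $\beta=m(z,\rev Y)$. It is understood that $B$ does not
occur in $u$, nor $A$ in $z$. A factor of $w$ that misses $A$ or $B$ lies in $\rev uAY$,
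$\rev YAY$, $YB\rev Y$, or $YBz$, so it is not a square. Erasing all other letters from $w$
gives $A^iBAB^j$, in which the only square containing both letters is $ABAB$. A square in $w$
would therefore have period $2L$ and cover the four displayed markers. But the maximal such
factor has length $3L+\alpha+\beta-1<4L$.

By Lemma~\ref{L:safe} and the hypothesis on keys, the rich words $\rev uAY$ and $YBz$ share
only the palindromes of $Y$. Together they have $\ell(u)+L+\ell(z)$ palindromes. The first $B$
of $w$ is the centre of further palindromes, of radii $\beta,\ldots,L+\alpha-1$. Likewise, the
last $A$ gives the radii $\alpha,\ldots,L+\beta-1$. The total is $\ell(u)+3L+\ell(z)=\ell(w)$.
\end{proof}

Now let $Xc$ be a prefix of $Y$ with $c\notin\Alph(X)$, put $P=Xc\rev X$, and let
$s=\ell(P)-m(P,Y)$. Thus $s$ is the number of letters of $Y$ before the maximal palindrome
centred at the first $c$. If $s\ge1$, the {\em fold of $Y$ at $c$} is the branch $u=P\#F$, where
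$F$ is the prefix of $Y$ with $\ell(F)=s$. It satisfies
\begin{equation}\label{E:foldlength}
 \ell(u)=2\ell(X)+s,\qquad g(u)=2s .
\end{equation}

\begin{lem}\label{L:fold}
If $u$ is the fold of $Y$ at $c$, then $\rev Y\#u$ is square-free. Let $p$ be the maximal
palindrome centred at the first $c$ of $Y$, and let $a$ be the letter before it. If $apa$ is
not a factor of $Y$, then $u$ is safe for $Y$, with key $apa$.
\end{lem}
\begin{proof}
As $Y$ and $P$ are square-free, a square would contain both markers and have period $\ell(P)$.
Since $m(P,Y)+\ell(F)=\ell(P)$, Remark~\ref{R:square} excludes this. The first letter of $u$
that differs from $Y$ completes $apa$, which is central in the suffix $\rev F\#P\#F$ of
$\rev Y\#u$.
\end{proof}

\subsection{The construction}

Our letters are positive integers, and we write $A_k=2k$ and $B_k=2k+1$. Starting from
$Y_0=1$, we define words $Y_k$ on $2k+1$ letters by
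\begin{equation}\label{E:Yk}
 Y_k=\rev{u_k}\,A_k\,Y_{k-1}\,B_k\,\rev{Y_{k-1}}\,A_k\,Y_{k-1}\,B_k\,z_k .
\end{equation}
Here $u_1=z_1=\empt$. For $k\ge2$, let $u_k$ be the fold of $Y_{k-1}$ at $B_{k-2}$ with marker
$A_k$, and let $f_k$ be the prefix of $\rev{Y_{k-1}}$ with
$\ell(f_k)=\ell(Y_{k-1})-m(u_k,Y_{k-1})$. We take $z_k=f_k$, with two exceptions:
\begin{equation}\label{E:exceptions}
 z_4=f_4\,(21)^{-1}\,35, \qquad z_6=f_6\,(21)^{-1}\,35\,B_5\,5 .
\end{equation}
In these formulas each digit is a letter. We will see in \eqref{E:f46} that $f_4$ and $f_6$ do
end with $21$.

\begin{exa}\label{X:small}
We have $Y_1=2131213$, $u_2=2124$, and $z_2=3121$, whence
\[
 Y_2=4212\;4\;2131213\;5\;3121312\;4\;2131213\;5\;3121,\qquad
 u_3=4212421\;3\;1242124\;6\;4212 .
\]
\end{exa}

\begin{notation}
Put $L_k=\ell(Y_k)$ and $V_k=\ell(u_k)$. For $k\geq 2$, let $\gamma_k$ and $s_k$ be the values
of $\ell(X)$ and $s$ for the fold $u_k$. Also put $s_1=0$.
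\end{notation}

\begin{lem}\label{L:lengths}
The words $Y_k$ are well defined. We have $L_0=2$, $L_1=8$, $V_1=1$, $\gamma_2=2$, $s_2=1$, and
\begin{align}
 \gamma_k&=V_{k-1}+V_{k-2}+L_{k-3}, & s_k&=V_{k-1}+2s_{k-2} &&(k\ge3),\label{E:rec1}\\
 V_k&=2\gamma_k+s_k, & L_k&=4L_{k-1}+2s_k &&(k\ge2),\label{E:rec2}
\end{align}
except that $L_6=4L_5+2s_6+2$.
\end{lem}
\begin{proof}
For $k\ge3$, the word $u_{k-1}$ does not contain $B_{k-2}$, and $Y_{k-1}$ begins with
\[
 \rev{u_{k-1}}\,A_{k-1}\,\rev{u_{k-2}}\,A_{k-2}\,Y_{k-3}\,B_{k-2}\,\rev{Y_{k-3}}\,A_{k-2}\,Y_{k-3}.
\]
The maximal palindrome centred at this $B_{k-2}$ covers all but the first
$g(u_{k-2})=2s_{k-2}$ letters of $\rev{u_{k-2}}$; for $k=3$ it is stopped by $A_2$. This proves
\eqref{E:rec1} and shows that $u_k$ and $f_k$ exist. Equation \eqref{E:rec2} and its exception
follow from \eqref{E:foldlength}--\eqref{E:exceptions}. The first values are:
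\[
\begin{array}{c|rrrrr}
 k & 2&3&4&5&6\\ \hline
 \gamma_k & 2&8&34&146&630\\
 s_k & 1&5&23&101&439\\
 V_k & 5&21&91&393&1699\\
 \ell(f_k) & 5&23&101&439&1901\\
 L_k & 34&146&630&2722&11768
\end{array}
\]
Since $101=23+2\cdot34+10$ and $1901=439+2\cdot630+2\cdot101$, we obtain in turn
\begin{equation}\label{E:f46}
 f_4=\rev{z_3}\,B_3\,\rev{Y_2}\,A_3\,Y_2\,B_3\,121353121,\qquad
 f_6=\rev{z_5}\,B_5\,\rev{Y_4}\,A_5\,Y_4\,B_5\,\rev{z_4}\,B_4\,f_4 .
\end{equation}
So \eqref{E:exceptions} makes sense.
\end{proof}

\begin{prop}\label{P:rich}
Every $Y_k$ is rich and square-free.
\end{prop}
\begin{proof}
We verify the hypotheses of Lemma~\ref{L:glue} by induction on $k$, the case $k=1$ being clear.
The inequality holds by the choice of $f_k$, since $m(z_k,\rev{Y_{k-1}})\le\ell(f_k)$.

We begin with $z_k$. It does not contain $B_k$, so $Y_{k-1}B_kz_k$ is square-free whenever
$z_k$ is. For $k\neq4,6$, it is a prefix of $\rev{Y_{k-1}}$ and hence safe. \medskip

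\noindent{\em Case $k=4$}: The letter $A_3$ is unioccurrent in $z_4$. To its left is a factor of
$\rev{Y_3}$. To its right is $Y_2B_3\,121353135$, in which $B_3$ is unioccurrent and separates
two square-free words. So $z_4$ is square-free. By Example~\ref{X:small}, $313$ occurs neither
in $Y_2$ nor in $u_3$, and hence not in $Y_3$. As $z_4$ ends with $53135$, it has the key $313$.
\medskip

\noindent{\em Case $k=6$}: By \eqref{E:f46}, we have
\[
 z_6=\rev{z_5}\,B_5\,\rev{Y_4}\,A_5\,Y_4\,B_5\,h,\qquad\mbox{where } h=\rev{z_4}\,B_4\,z_4\,B_5\,5 .
\]
The word $\rev{Y_4}$ begins with $\rev{z_4}B_4f_4$, and $z_4$ leaves $f_4$ at its penultimate
letter. So $h$ is the fold of $\rev{Y_4}$ at $B_4$, with marker $B_5$ and $s=2$. By
Lemma~\ref{L:fold}, $Y_4B_5h$ is square-free. Since $A_5$ is unioccurrent in $z_6$ and is
preceded by a factor of $\rev{Y_5}$, the word $z_6$ is square-free too.

Let $t=z_45^{-1}$, which ends with $313$, and let $q=\rev tB_4t$. This palindrome contains
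neither $A_5$ nor $B_5$, and $u_5$ does not contain $B_4$. So if $q$ occurred in $Y_5$, it would
occur in $Y_4$. But each $B_4$ in $Y_4$ is preceded by $Y_3$, which is longer than $t$ and
avoids $313$. Thus $q$ does not occur in $Y_5$. As $z_6$ ends with $5B_55\,q\,5B_55$, it has the
key $q$. \medskip

Next we consider $u_k$. By Lemma~\ref{L:fold}, it suffices to show that the corresponding
palindrome $apa$ is not a factor of $Y_{k-1}$. For $k=2$ and $k=3$ it is $212$ and $4213124$
respectively, and Example~\ref{X:small} settles the matter. For $k\ge4$ we have $s_{k-2}>0$, so
$apa$ contains neither $A_{k-1}$ nor $B_{k-1}$. Its centre $B_{k-2}$ does not occur in
$u_{k-1}$. Hence, if $apa$ occurs in $Y_{k-1}$, then it occurs in $Y_{k-2}$ or in $z_{k-1}$. The
key of $z_{k-1}$, if there is one, does not have centre $B_{k-2}$. So by Lemma~\ref{L:safe},
$apa$ occurs in $Y_{k-2}$ in either case. Now $apa$ has an $A_{k-2}$ to the right of its centre,
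so that centre must be the first $B_{k-2}$ of $Y_{k-2}$. This contradicts the maximality of $p$.

It remains to compare the keys. Those of $u_4$ and $z_4$ have the different centres $5$ and $1$.
The key of $u_6$ has the central factor $Y_3B_4\rev{Y_3}$, which is longer than $q$ and does not
contain it.
\end{proof}

\subsection{Comparison with the conjecture}

If we omit the exceptions \eqref{E:exceptions}, then \eqref{E:Yk} produces Vesti's words
$w_{2k+1}$, up to the names of the letters. In the notation of \cite{Vesti}, with $n=2k+1\ge7$,
the numbers $V_k$, $\gamma_k$, $s_k$ become $\ell(v_n)$, $\ell(G_n)$, $\ell(F_n)$. His words of
even index obey the same recursion, starting from $w_2$, $w_4$, $w_6$. These arise from $w_1$,
$w_3$, $w_5$ by inserting a new letter in every gap and at both ends, which doubles all values
of $\ell$.\footnote{The arXiv version of \cite{Vesti} prints $|w_{10}|=1255$, although its length
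formula gives $1259$. Either way $c(10)=1259$.} So if $C_k$ denotes the value of $L_k$ given by
\eqref{E:rec1} and \eqref{E:rec2} without the exception at $k=6$, then
\begin{equation}\label{E:c}
 c(2k+1)+1=C_k,\qquad c(2k+2)+1=2C_k .
\end{equation}

\begin{prop}\label{P:cubic}
For $k\ge3$, we have $C_k=5C_{k-1}-2C_{k-2}-4C_{k-3}$. Hence $C_k/\theta^k$ has a positive
limit, where $\theta=4.3234\ldots$ is the largest root of $x^3-5x^2+2x+4$.
\end{prop}
\begin{proof}
In this proof, all sequences are taken without the exception. For $k\geq 2$, equations
\eqref{E:rec1} and \eqref{E:rec2} give
\[
 \gamma_{k+2}-C_k=V_{k+1}+V_k-3C_{k-1}-2s_k=2(\gamma_{k+1}-C_{k-1})+4(\gamma_k-C_{k-2}).
\]
As $\gamma_2=C_0$ and $\gamma_3=C_1$, we get $\gamma_k=C_{k-2}$ for all $k\ge2$. Therefore
$2V_k=C_k-4C_{k-1}+4C_{k-2}$ and $C_{k-1}=V_k+V_{k-1}+C_{k-2}$, which yield the recurrence. The
other two roots of the cubic lie in $(-1,2)$, whereas $C_k\ge4^k$.
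\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:lower}$]
Propositions~\ref{P:rich} and~\ref{P:product} give $r(2k+1)+1\ge L_k$ and $r(2k+2)+1\ge2L_k$. We
have $L_6=11768$ and $C_6=11766$, which proves the first assertion.

Beyond $k=6$, the differences between the solutions with and without the exception satisfy
\eqref{E:rec1} and \eqref{E:rec2}, whose coefficients are positive. So $L_k>C_k$ for $k\ge6$,
and all four differences are positive for $k\ge10$. Choose $\delta>0$ such that
$L_k\geq(1+\delta)C_k$ for $6\le k\le9$, and such that for $k=10,11,12$ each difference is at
least $\delta$ times the corresponding value without the exception. By induction the latter
property holds for all $k\ge10$. Now apply \eqref{E:c}.
\end{proof}

\section{An upper bound}\label{S:upper}

Throughout this section, $\lambda=3/\sqrt2=2.1213\ldots$, so that $\lambda^2=9/2$.

\begin{theo}\label{T:upper}
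Let $Y$ be an admissible word on at most $n$ letters. Then $\ell(Y)\le\lambda^n$, and every pair
$(u,z)$ on $Y$ satisfies
\begin{equation}\label{E:H}
 \ell(u)+\ell(Y)+\ell(z)\le\tfrac52\lambda^n .
\end{equation}
\end{theo}

We argue by induction on $n$. In the next two lemmas, we assume that \eqref{E:H} has been
proved for all smaller values of $n$.

\begin{lem}\label{L:one}
Let $Y$ be admissible on at most $j\le n$ letters, and let $u$ be a branch of $Y$. Then:
\begin{itemize}
\item[i)] $\ell(Y)\le\lambda^j$;
\item[ii)] $\ell(Y)+\ell(u)\le\lambda^{j+1}$;
\item[iii)] $\ell(u)\le\lambda^j$, unless $u$ is folded of rank $j$;
\item[iv)] $\ell(u)\le\lambda^j+\lambda^{j-1}$ and $g(u)\le\lambda^j$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $j$; for $j=0$ both words are empty. Part $ii)$ for $j-1$, applied to the
canonical form, gives $i)$. If $u$ is plain, then $\ell(u)\le\lambda^j$ by $i)$. If its rank is
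less than $j$, the same bound follows from $ii)$ for $j-1$. This proves $iii)$ and, as
$\lambda>2$, it also proves $ii)$ and $iv)$ for these branches.

Suppose then that $u=Wa\rev W\#u^*$ has rank $j$, where $Y=Way$. We have
$\ell(W)\le\lambda^{j-1}$, $\ell(W)+\ell(u^*)\le\lambda^j$, and $m(u,Y)>\ell(W)$, whence $iv)$.
By Lemma~\ref{L:descent} and \eqref{E:H}, $\ell(Y)+\ell(u^*)\le\frac52\lambda^{j-1}$. Adding
$2\ell(W)$ gives $ii)$.
\end{proof}

\begin{note}
By Remark~\ref{R:branch}, parts $iii)$ and $iv)$ apply to any branch of rank at most $j$.
\end{note}

\begin{lem}\label{L:two}
Let $(u,z)$ be a pair on an admissible word $Y$ with exactly $j\le n$ letters and canonical form
$Way$.
\begin{itemize}
\item[i)] If neither branch is total, then $\ell(u)+\ell(Y)+\ell(z)\le2\lambda^j+\lambda^{j-2}$.
\item[ii)] If both are total, then $u$ does not begin with $Wa\rev W$, and
$g(u)\le\lambda^{j-2}$.
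\item[iii)] If $z$ is total, then $\ell(u)\le\frac45\lambda^j$.
\end{itemize}
By reversal, $ii)$ and $iii)$ also hold with the roles of $u$ and $z$ exchanged.
\end{lem}
\begin{proof}
$i)$: Here $u$ is a branch of $W$, so $\gamma+\ell(u)\le\lambda^j$. Likewise
$\bar\gamma+\ell(z)\le\lambda^j$, and we conclude by Lemma~\ref{L:gamma}.

$ii)$: We have $m(u,Y)>\gamma$ and $m(z,\rev Y)>\bar\gamma$. By Lemma~\ref{L:gamma}, $Y$ is a
zigzag \eqref{E:zigzag} and $m(u,Y)<\gamma+\ell(Y')$. So $u$ does not begin with $WB\rev{Y'}$.
In particular it is plain, say $u=WBu_1$. By Theorem~\ref{T:branch}, $u_1$ is a branch of
$\rev W$, and its common prefix with $\rev W$ is shorter than $Y'$. Hence $u_1$ is a branch of
$\rev{Y'}$, and $g(u)=g(u_1)\le\lambda^{j-2}$.

$iii)$: If $u$ is not total, then $\ell(u)\le\lambda^{j-1}+\lambda^{j-2}$. If it is, the proof of
$ii)$ gives $\ell(u)=\ell(W)+\ell(u_1)\le\lambda^{j-1}+\lambda^{j-2}+\lambda^{j-3}$, which is
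less than $0.799\,\lambda^j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:upper}$]
In view of Lemma~\ref{L:one}, only \eqref{E:H} remains to be proved. There is no pair on the
empty word, and the only pair on a one-letter word is $(\empt,\empt)$. So let $Y=Way$ have
exactly $n\ge2$ letters, and put $S=\ell(u)+\ell(Y)+\ell(z)$.

{\em All numerical bounds below are in units of $\lambda^{n-2}$.} In these units,
\[
 \lambda^{n-4}=\tfrac29,\quad \lambda^{n-3}<0.472,\quad \lambda^{n-1}<2.122,\quad
 \lambda^n=4.5,\quad \tfrac52\lambda^{n-1}<5.304,
\]
and our goal is $S\le11.25$.

If neither branch is total, then $S\le10$ by Lemma~\ref{L:two}. If both are, the same lemma gives
$S\le2\ell(Y)+g(u)+g(z)\le11$. By symmetry, we may now suppose that $u$ is total and $z$ is not.
Then $m(z,\rev Y)<\ell(y)$, so $z$ is a branch of $\rev y$.

When $u=Wa\rev W\#u^*$ is folded, Lemma~\ref{L:descent} gives $m(z,\rev y)\le g(y)$ and
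\begin{equation}\label{E:folded}
 \ell(Y)+\ell(u^*)\le5.304,\qquad\mbox{whence}\quad S\le5.304+2\ell(W)+\ell(z).
\end{equation}
If in addition $z$ has rank at most $n-2$, then $S\le5.304+4.244+1.472=11.02$. So
{\em whenever $u$ is folded, we may assume that $z$ has rank $n-1$.} \medskip

\noindent{\em Case 1: $Y$ is not a zigzag.} Then $y$ has at most $n-1$ letters, so
$\ell(y)+\ell(z)\le4.5$. If $u$ is plain, we get
$S=\ell(u)+\ell(W)+\ell(y)+\ell(z)\le4.5+2.122+4.5=11.122$.

Suppose $u$ is folded. The $n-1$ letters counted by the rank of $z$ occur among the last $g(y)$
letters of $y$. By Remark~\ref{R:branch}~$iii)$, $y$ is total; it is therefore plain. The common
prefix of $y$ and $\rev W$ contains every letter of $W$, so $\rev W$ is also a branch of $y$.
Thus $(\rev W,z)$ is a pair of total branches on $y$, and Lemma~\ref{L:two} gives
$g(z)\le0.472$. Also, $m(y,\rev W)<\ell(W)$ by Lemma~\ref{L:descent}. Pairing $y$ with the prefix
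$p$ of $W$ for which $\ell(p)=\ell(W)-m(y,\rev W)$, we obtain $2\ell(W)+g(y)\le5.304$. Since
$\ell(z)\le g(y)+g(z)$, inequality \eqref{E:folded} yields $S\le11.08$. \medskip

From now on $Y$ is a zigzag \eqref{E:zigzag}. Put $L'=\ell(Y')$, $V'=\ell(u')$, and
$Z'=\ell(z')$, so that
\[
 L'\le1,\qquad L'+V'+Z'\le2.5,\qquad \ell(W)=V'+L',\qquad \ell(Y)=3L'+V'+Z'.
\]
As $z$ is not total, it is a branch of $R=\rev{z'}B\rev{Y'}$. Let $\rev{Y'}=X'by'$ be in
canonical form. The palindrome $P=X'b\rev{X'}$ is a total plain branch of $\rev{Y'}$. Note also
that if $u$ is folded, then $m(u,Y)=V'+2L'+m(u',Y')$, and therefore
\begin{equation}\label{E:room}
 m(u',Y')+m(z,R)\le L'+Z' .
\end{equation}

\noindent{\em Case 2: $z$ is not a folded branch of rank $n-1$.} Then $\ell(z)\le2.122$. If $u$ is
plain, we get $S\le4.5+4.5+2.122=11.122$. If $u$ is folded, then $z$ has rank $n-1$ and contains
$b$. So either $z'$ is total, or $m(z,R)>Z'+\ell(X')$, in which case $(u',X'b)$ is a pair on $Y'$
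by \eqref{E:room}. Either way, Lemma~\ref{L:two}~$iii)$ gives $V'\le0.8$. By \eqref{E:folded},
$S\le5.304+3.6+2.122=11.026$. \medskip

\noindent{\em Case 3: $z=Xc\rev X\#z^*$ is folded of rank $n-1$.} Lemma~\ref{L:descent}, applied
to $R$, gives $Z'+L'+\ell(z^*)\le2.5$. So it suffices to prove that
\[
 T:=2L'+V'+2\ell(X)+\ell(u)\le8.75 .
\]
The last new letter $c$ of $R$ is located as follows.
\begin{itemize}
\item If $z'$ is not total, then $c=b$ and $X=\rev{z'}BX'$. Hence $2\ell(X)=2Z'+\ell(P)$ and
$m(z,R)=Z'+m(P,\rev{Y'})$.
\item If $z'$ is total and plain, then $c=B$ and $X=\rev{z'}$.
\item If $z'$ is total and folded, say $z'=PBz''$, then $c=b$ and $X=\rev{z''}BX'$.
\end{itemize}
In the last two situations, $\ell(X)\le Z'$. In all three, $z$ begins with $\rev{z'}B$, so that
$m(z,R)>Z'$. \medskip

\noindent{\em Subcase 3a: $u$ is plain.} Write $u=WBu_1$, where $u_1$ is a branch of
$\rev W=\rev{Y'}Au'$. Since $m(u,Y)<V'+3L'$, the word $u_1$ does not begin with $\rev{Y'}AY'B$.
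So it is not both total and folded, and $\ell(u_1)\le2.122$. We have
\[
 T=3L'+2V'+2\ell(X)+\ell(u_1)\qquad\mbox{and}\qquad 3L'+2V'+2Z'\le6 .
\]
If $z'$ is total, then $T\le8.122$. Otherwise $T\le6+\ell(P)+\ell(u_1)$, and there are two
possibilities. If $u_1$ is not total, then $T\le6+0.944+1.472=8.416$. If it is total, then it is
plain, so $u_1=\rev{Y'}Au_2$ for a branch $u_2$ of $Y'$. As $m(u,Y)=V'+2L'+m(u_2,Y')$, we see
that $(u_2,P)$ is a pair on $Y'$. Hence $\ell(P)+\ell(u_1)=\ell(P)+L'+\ell(u_2)\le2.5$, and
$T\le8.5$. \medskip

\noindent{\em Subcase 3b: $u$ is folded.} Now $T=4L'+3V'+2\ell(X)+\ell(u^*)$. If $z'$ is total,
then $V'\le0.8$ by Lemma~\ref{L:two}, and \eqref{E:folded} gives
\[
 T\le\bigl(\ell(Y)+\ell(u^*)\bigr)+(L'+V'+Z')+V'\le5.304+2.5+0.8=8.604 .
\]
Suppose finally that $z'$ is not total. By \eqref{E:room}, $(u',P)$ is a pair on $Y'$, so $u'$
is not total, by Lemma~\ref{L:two}~$ii)$. This has two consequences. First,
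$L'+V'+Z'\le\frac{20}9$ by Lemma~\ref{L:two}~$i)$. Second, \eqref{E:fold} gives
$m(u^*,W)\le g(u')$, so $u^*$ has rank at most $n-3$ by Remark~\ref{R:branch}~$iii)$, and
$\ell(u^*)\le0.472+\frac29<0.695$. Therefore
\[
 T=2(L'+V'+Z')+\bigl(V'+L'+\ell(P)\bigr)+L'+\ell(u^*)\le\tfrac{40}9+2.5+1+0.695<8.64 .
\]
This exhausts the cases.
\end{proof}

\begin{cor}\label{C:limit}
The limit $\Lambda=\lim_{n\to\infty}r(n)^{1/n}$ exists, and
\[
 2.0792\ldots=\sqrt\theta\ \le\ \Lambda\ \le\ 3/\sqrt2=2.1213\ldots
\]
\end{cor}
\begin{proof}
Existence follows from Proposition~\ref{P:product} and Fekete's lemma. The lower bound comes
from Theorem~\ref{T:lower} and Proposition~\ref{P:cubic}, and the upper bound from
Theorem~\ref{T:upper}.
\end{proof}

\section{Concluding remarks}

The counterexample grows out of a tie. Vesti's list \cite{Vesti} contains two longest words on
five letters, and replacing a final $21$ by $35$, as in \eqref{E:exceptions}, is exactly what
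turns one into the other. The choice between them first affects our lengths on thirteen
letters, well beyond the range of the searches in \cite{Vesti}. We do not know whether
$r(n)=c(n)$ for $8\le n\le12$, and we do not claim that the words $Y_k$ are longest possible.

Our modification multiplies the conjectured lengths by a bounded factor, so it leaves open
whether $\Lambda=\sqrt\theta$. Since Section~\ref{S:upper} uses only returns to letters, one may
also ask whether a weakly rich square-free word on $n$ letters can ever be longer than $r(n)$.

\end{document}
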